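\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\MP}{\mathcal{M}(P)}
\newcommand{\MC}{\mathcal{M}(C)}
\newcommand{\pre}[1]{{}^\bullet #1}
\newcommand{\post}[1]{#1^\bullet}
\newcommand{\tu}[1]{\xrightarrow{#1}}
\newcommand{\rl}[1]{\mapsto_{#1}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lin}{\ell_{\mathrm{in}}}
\newcommand{\lfin}{\ell_{\mathrm{fin}}}
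\newcommand{\fin}{\mathsf{end}}

\title{Resource Bisimilarity in Petri Nets is Ackermann-Complete\\
and Its Basis is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Resource bisimilarity is the coarsest congruence on the markings of a labeled Petri net that is also a bisimulation. Lomazova, Bashkin and Jan\v{c}ar proved that it is decidable. They gave no upper bound on the complexity, and they asked whether the finite basis of this congruence can be computed. We show that for every fixed $d\geq 4$, resource bisimilarity in nets with $d$ places is complete for the fast-growing class $\FF_{d-1}$. With no bound on the number of places it is Ackermann-complete, even if each transition consumes at most two tokens. We also show that the basis cannot be computed, already for nets with four places.
\end{abstract}

\section{Introduction}

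Bisimilarity is a standard way of saying that two states of a system have the same behavior. For markings of labeled Petri nets it has two drawbacks. It is undecidable~\cite{Jancar95}, and it is not a congruence: two bisimilar markings may cease to be bisimilar when the same tokens are added to both. Both drawbacks disappear in communication-free nets, where a transition consumes at most one token. There bisimilarity is a decidable congruence~\cite{CHM93}, and deciding it is PSPACE-complete~\cite{Srba03,Jancar22}.

When tokens stand for resources, we want to know whether one collection of tokens can replace another in every context. Bashkin and Lomazova~\cite{BL03} introduced \emph{resource bisimilarity}, denoted by $\simeq$, for this purpose. It is a congruence for every net, and it equals bisimilarity on communication-free nets. Like every congruence on multisets over a finite set, it is generated by finitely many pairs. Such a finite \emph{basis} is a complete list of replacement rules for the net. Here we study the cost of checking one replacement, and the possibility of finding the whole list.

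\medskip\noindent\emph{\textbf{Related work.}}\smallskip

Our starting point is the theorem of Lomazova, Bashkin and Jan\v{c}ar~\cite{LBJ22} that $\simeq$ is decidable. For a net with $d$ places, their tableau algorithm terminates by Dickson's lemma in $\Nat^{2d}$. They do not analyze its complexity, although the general length bounds of~\cite{FFSS11} would give an Ackermannian estimate. To our knowledge, the best lower bound so far has been the PSPACE-hardness inherited from communication-free nets. The computability of the basis is posed as an open question in~\cite{LBJ22}, where it is noted that the answer is positive for communication-free nets.

We use several ideas from the theory of unreliable counter machines. The hardness proofs of Urquhart~\cite{Urquhart99} and Schnoebelen~\cite{Schnoebelen10} compute a large number, use it as a budget for a simulation, and then run the computation backwards to detect errors. We follow this scheme, with incrementing errors (as in~\cite{DL09}) in place of losses. The restarting simulation in our non-computability proof is adapted from the undecidability of boundedness for reset nets and lossy counter machines~\cite{DFS98,DJS99,Mayr03}. In particular, three resettable places are shown to suffice in~\cite{DJS99}.

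Enforcing a zero test by letting a false test make the two compared markings equal is due to Jan\v{c}ar~\cite{Jancar95}. Reset counter machines were used in~\cite{Jancar13} to prove the Ackermann-hardness of bisimilarity for first-order grammars; the matching upper bound is in~\cite{JS19}.

\medskip\noindent\emph{\textbf{Our contribution.}}\smallskip

We locate resource bisimilarity exactly in the hierarchy of fast-growing complexity classes~\cite{Schmitz16}. For each fixed $d\geq4$, the problem for nets with $d$ places is $\FF_{d-1}$-complete (Theorem~\ref{th:complete}). It is thus Tower-complete for four places, whereas for three places it is elementary (Theorem~\ref{th:upper}). For arbitrary nets it is Ackermann-complete, and this holds as soon as transitions may consume two tokens instead of one.

We also answer the question of~\cite{LBJ22} negatively. No algorithm computes a basis of $\simeq$, even for nets with four places, and even for nets whose transitions consume at most two tokens (Theorem~\ref{th:basis}).

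Two ingredients make the bounds meet. For the upper bound, we apply Dickson's lemma to single resources instead of pairs, and we save one more level because each resource in our sequence is only slightly larger than its predecessor. For the lower bound, we implement the control states and the zero tests of a counter machine with just \emph{one} additional place. (The classical encoding of control states alone uses three~\cite{HP79}.) The control state is stored in the difference of the two compared markings, modulo a product of primes.

\medskip
\emph{Organization of the paper.} Section~\ref{sec:prelim} fixes the notation and states the known results that we use. Section~\ref{sec:upper} gives the upper bounds. Section~\ref{sec:machines} translates counter machines into nets. These translations yield the lower bounds in Section~\ref{sec:lower} and the result on bases in Section~\ref{sec:basis}. Section~\ref{sec:concl} discusses what remains open.

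\section{Preliminaries}\label{sec:prelim}

We write $\Nat=\{0,1,2,\dots\}$, and $f^k$ stands for the $k$-th iterate of a function $f$.

\paragraph{Multisets.}
For a finite set $P$, the elements of $\MP=\Nat^P$ are \emph{multisets} over $P$. We often write them as sums like $2x+y$, and $\emptyset$ is the empty multiset. Addition and the order $\leq$ are componentwise, subtraction is truncated at zero, and $|r|=\sum_{p\in P}r(p)$ is the \emph{cardinality} of $r$. We say that $r$ \emph{vanishes on} $Z\subseteq P$ if $r(p)=0$ for all $p\in Z$.

We write $s\sqsubset r$ if $|s|<|r|$, or if $|s|=|r|$ and $s$ is lexicographically smaller than $r$. This is a strict well-order, and $s\sqsubset r$ implies $s+w\sqsubset r+w$. A sequence $r_0,r_1,\dots$ is \emph{bad} if there are no $i<j$ with $r_i\leq r_j$.

\paragraph{Congruences.}
A relation $R$ on $\MP$ is \emph{additive} if $(r,s)\in R$ implies $(r+w,s+w)\in R$ for all $w\in\MP$. A \emph{congruence} is an additive equivalence. The least congruence containing a set $\cB$ of pairs is denoted by $\equiv_\cB$. Thus $r\equiv_\cB s$ iff $r$ and $s$ are connected by a chain of replacements $a+w\leftrightarrow b+w$ with $(a,b)\in\cB$. If $\cB$ is finite, we call it a \emph{basis} of $\equiv_\cB$. Every congruence has a basis, for example the set of its minimal non-identity pairs (see~\cite{LBJ22}). Given a finite $\cB$ and $r,s$, it is decidable whether $r\equiv_\cB s$; this is the word problem for commutative semigroups~\cite{MM82}.

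\paragraph{Labeled Petri nets.}
A \emph{labeled Petri net} $N$ has finite nonempty sets $P$ of places and $T$ of transitions. Each $t\in T$ has a \emph{preset} $\pre{t}\in\MP$, a \emph{postset} $\post{t}\in\MP$, and a label $l(t)$. Elements of $\MP$ are called \emph{markings} or \emph{resources}. The \emph{firings} of $t$ are $\pre{t}+w\tu{t}\post{t}+w$ for $w\in\MP$. We write $r\tu{\alpha}r'$ if $r\tu{t}r'$ for some $t$ labeled with $\alpha$.

A symmetric relation $R$ on $\MP$ is a \emph{bisimulation} if, whenever $(r,s)\in R$ and $r\tu{\alpha}r'$, there is $s\tu{\alpha}s'$ with $(r',s')\in R$.

\paragraph{Resource bisimilarity.}
For $t\in T$ and $r,s\in\MP$ we put
\[
\nxt_t(r,s)=\{\,(r',s')\mid r+(\pre{t}-r)\tu{t}r' \text{ and } s+(\pre{t}-r)\tu{l(t)}s'\,\}.
\]
A symmetric relation $R$ is a \emph{resource bisimulation} if $\nxt_t(r,s)$ intersects $R$ for all $(r,s)\in R$ and $t\in T$. \emph{Resource bisimilarity} $\simeq$ is the union of all resource bisimulations. It is immediate that \emph{every additive bisimulation is included in} $\simeq$.

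Let $\simeq_0$ be the full relation. Let $r\simeq_{i+1}s$ if, for each $t\in T$, both $\nxt_t(r,s)$ and $\nxt_t(s,r)$ intersect $\simeq_i$.

\begin{proposition}[{\cite[Section 3.2]{LBJ22}}]\label{prop:known}
The relation $\simeq$ is a congruence and a bisimulation. The relations $\simeq_0\,\supseteq\,\simeq_1\,\supseteq\cdots$ are congruences, and their intersection is $\simeq$.
\end{proposition}

If $r\not\simeq s$, the \emph{level} of $(r,s)$ is the largest $i$ with $r\simeq_i s$.

\paragraph{Fast-growing complexity classes.}
Following~\cite{Schmitz16}, we put
\[
F_0(n)=n+1,\qquad F_{j+1}(n)=F_j^{\,n+1}(n),\qquad F_\omega(n)=F_{n+1}(n).
\]
Thus $F_1(n)=2n+1$ and $F_2(n)=2^{n+1}(n+1)-1$. Each $F_j$ is strictly increasing, and $n<F_j(n)\leq F_{j+1}(n)$. For $3\leq j<\omega$ we have
\begin{equation}\label{eq:absorb}
F_j(n+1)\ \geq\ F_{j-1}(F_j(n))\ \geq\ 2^{F_j(n)}.
\end{equation}
Let $3\leq j\leq\omega$. The class $\mathcal{F}_{<j}$ consists of the functions computable in time bounded by a fixed iterate of some $F_i$ with $i<j$. The class $\FF_j$ consists of the problems decidable in deterministic time $F_j(f(n))$ for some $f\in\mathcal{F}_{<j}$. Hardness for $\FF_j$ refers to many-one reductions in $\mathcal{F}_{<j}$, which include all elementary reductions. The classes $\FF_3$ and $\FF_\omega$ are called Tower and Ackermann.

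\begin{proposition}[{\cite[Section 2.3.2]{Schmitz16}}]\label{prop:master}
For $3\leq j\leq\omega$, the following problem is $\FF_j$-hard: given a deterministic Minsky machine $M$, started with zero counters, whose sum of counters stays bounded by $F_j(|M|)$, decide whether $M$ halts.
\end{proposition}

\section{A faster algorithm for resource bisimilarity}\label{sec:upper}

\noindent\textbf{The problem:}\\
The input is a labeled Petri net with $d$ places and two resources $r,s$, with numbers written in binary. The question is whether $r\simeq s$.

\medskip
The \emph{size} of a pair $(r',s')$ is $\max\{|r'|,|s'|\}$. We put
\[
c=1+\max_{t\in T}|\pre{t}|+\max_{t\in T}|\post{t}|,\qquad n=\max\{c,|r|,|s|\}.
\]
Passing from a pair to an element of one of its sets $\nxt_t$ increases the size by at most $c$.

Our aim is to bound the level of $(r,s)$ in the case $r\not\simeq s$. Like the rule REDUCE of~\cite{LBJ22}, the first claim replaces resources by $\sqsubset$-smaller ones. The replacement serves only the analysis, so we can afford to take the least possible ones.

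\begin{claim}\label{cl:bad}
If $(r,s)$ has level $k$, then there is a bad sequence $r_0,\dots,r_k$ in $\MP$ with $|r_0|\leq n$ and $|r_{i+1}|\leq|r_i|+c$ for all $i<k$.
\end{claim}
\begin{proof}
Call a pair $(r',s')$ of level $i$ \emph{normal} if $s'\sqsubset r'$ and $r'$ is the $\sqsubset$-least element of its $\simeq_{i+1}$-class. The size of such a pair is $|r'|$. Any pair of level $i$ yields a normal pair of level $i$ and no larger size. Indeed, we replace both components by the least elements of their $\simeq_{i+1}$-classes, which keeps the level, and swap them if necessary.

Let $(r',s')$ have level $i\geq1$. Since $r'\not\simeq_{i+1}s'$, one of the sets $\nxt_t(r',s')$, $\nxt_t(s',r')$ is disjoint from $\simeq_i$ for some $t$. Since $r'\simeq_i s'$, this set intersects $\simeq_{i-1}$. Hence it contains a pair of level $i-1$.

Alternating these two operations, we get normal pairs $(r_i,s_i)$ of level $k-i$, for $i=0,\dots,k$, that satisfy the required size bounds. Suppose that $i<j$ and $r_j=r_i+w$. Then $r_j\simeq_{k-i}s_i+w$ and $s_i+w\sqsubset r_j$. As $k-i\geq k-j+1$, this contradicts the normality of $(r_j,s_j)$.
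\end{proof}

We bound such sequences by means of the functions
\[
G_1(M)=M+c,\qquad G_{j+1}(M)=G_j^{\,M+c}(M+c).
\]
They are increasing, and $M<G_j(M)\leq G_{j+1}(M)$. The decomposition in the next proof is standard (cf.~\cite{FFSS11}). One level is saved because cells of dimension $0$ never raise the bound on the cardinalities.

\begin{claim}\label{cl:length}
In a sequence as in Claim~\ref{cl:bad} we have $|r_i|\leq G_d(n)$ for all $i$.
\end{claim}
\begin{proof}
A \emph{cell of dimension $j$} is a subset of $\MP$ obtained by fixing the values of $d-j$ coordinates and leaving the others free. We process $r_0,r_1,\dots$ in turn, maintaining a finite list of cells and a number $M\geq n$. Let $n_j$ be the number of listed cells of dimension $j$. We keep the following invariant:
\begin{enumerate}
\item[(a)] every multiset that includes no processed element lies in a listed cell;
\item[(b)] all processed elements, and the elements of all listed cells of dimension $0$, have cardinality at most $M$;
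\item[(c)] the number $\Psi=G_d^{n_d}\circ\dots\circ G_1^{n_1}(M)$ is at most $G_d(n)$.
\end{enumerate}
Initially the only cell is $\MP$, and $M=n$. Since $M\leq\Psi$, the invariant implies the claim.

The sequence is bad, so by (a) the next element $r_i$ lies in a listed cell $D$, of some dimension $j$. If $j=0$, then $|r_i|\leq M$ by (b), and we change nothing.

Let $j\geq1$. We have $|r_i|\leq M+c$, and we replace $M$ by $M+c$. We replace $D$ by the cells that arise from it by fixing one free coordinate $p$ to a value smaller than $r_i(p)$. There are at most $M+c$ of them, they have dimension $j-1$, and they cover the elements of $D$ that do not include $r_i$. If $j=1$, their elements are included in $r_i$. So (a) and (b) are preserved.

If $j=1$, then $\Psi$ does not change, because $G_1(M)=M+c$. If $j\geq2$, put $f=G_{j-1}^{n_{j-1}}\circ\dots\circ G_1^{n_1}$ and $\nu=n_1+\dots+n_{j-1}$, using the values before the update. The update replaces the inner part $G_j(f(M))$ of $\Psi$ by at most
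\[
G_{j-1}^{\,M+c}(f(M+c))\ \leq\ G_{j-1}^{\,M+c+\nu}(M+c)\ \leq\ G_j(M+\nu)\ \leq\ G_j(f(M)).
\]
Hence (c) is preserved as well.
\end{proof}

\begin{claim}\label{cl:estimate}
For $M\geq c$ we have $G_2(M)\leq4cM$, $G_3(M)\leq(4M)^{2M+1}$, and $G_j(M)\leq F_{j-1}(4M)$ for all $j\geq4$.
\end{claim}
\begin{proof}
First, $G_2(M)=(M+c)(c+1)\leq4cM$, and so $G_3(M)\leq(4c)^{2M}\cdot2M\leq(4M)^{2M+1}$. The binary logarithm of the last number is at most $(2M+1)2^M\leq F_2(M)$. Hence $G_3(M)\leq F_2^2(M)$.

Now let $j\geq3$, and assume that $G_j(M)\leq F_{j-1}^2(M)$ for all $M\geq c$. Then for $M\geq c$ we get
\[
G_{j+1}(M)\leq F_{j-1}^{\,4M}(2M)\leq F_j(4M)\leq F_j^2(M),
\]
where the last step uses $4M\leq F_2(M)$. The claim follows by induction.
\end{proof}

\begin{theorem}[Upper bounds]\label{th:upper}\hfill
\begin{enumerate}
\item We have $r\simeq s$ iff $r\simeq_L s$, where $L=(G_d(n)+1)^d$.
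\item Resource bisimilarity is in $\FF_\omega$. For nets with $d$ places, where $d\geq4$ is fixed, it is in $\FF_{d-1}$.
\item For $d\leq3$ the problem is elementary. If numbers are written in unary, it is in \textup{P} for $d\leq2$ and in \textup{EXPTIME} for $d=3$.
\end{enumerate}
\end{theorem}
\begin{proof}
1) If $(r,s)$ has level $k$, then Claims~\ref{cl:bad} and~\ref{cl:length} give $k+1$ distinct multisets of cardinality at most $G_d(n)$. Hence $k<L$.

\smallskip
2) and 3) The algorithm computes $L$. Then, for $i=0,1,\dots,L$, it tabulates $\simeq_i$ on the pairs of size at most $n+(L-i)c$. Each table is obtained from the previous one by the definition of $\simeq_{i}$, and the last table contains the answer. The time is polynomial in the input length $\lambda$ and in $(n+Lc+1)^d$.

The number $n$ is at most exponential in $\lambda$, and it is linear in $\lambda$ for unary inputs. So Point 3 follows from Claim~\ref{cl:estimate}. For $d\geq4$, the time is bounded by an elementary function of $F_{d-1}(4n+\lambda)$, and this function is independent of $d$ because $d\leq\lambda$. By~\eqref{eq:absorb}, the time is at most $F_{d-1}(4n+\lambda+\gamma)\leq F_\omega(4n+\lambda+\gamma)$ for an absolute constant $\gamma$.
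\end{proof}

\section{Resource bisimilarity and counter machines with gains}\label{sec:machines}

To refute $r\simeq s$ we may add the same tokens to both sides at any moment. When a net simulates a counter machine, such additions appear as spontaneous increments of the counters. This leads to the following model.

\begin{definition}
A \emph{machine} $\cA=(Q,C,\Delta,q_f)$ has a finite set $Q$ of states, a finite nonempty set $C$ of counters, a final state $q_f\in Q$, and a finite set $\Delta$ of \emph{rules}
\[
(q,a)\rl{Z}(q',b),\qquad\text{where } q,q'\in Q,\ \ a,b\in\MC,\ \ Z\subseteq C.
\]
We omit $Z$ when it is empty. The machine is \emph{guarded} if $Z\neq\emptyset$ in every rule with $q\neq q'$.

A \emph{configuration} is a pair $(q,v)\in Q\times\MC$. The rule above induces the \emph{exact steps} $(q,a+w)\to(q',b+w)$ for all $w\in\MC$ that vanish on $Z$. A \emph{gain} is a step $(q,v)\to(q,v+w)$ with $w\neq\emptyset$. A \emph{run} is a finite sequence of exact steps and gains, and it is \emph{exact} if it has no gains. A configuration is \emph{accepting} if some run leads from it to $(q_f,\emptyset)$, and \emph{rejecting} otherwise.
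\end{definition}

Numbers in machines are written in unary. We note that exact steps and gains lead from rejecting configurations to rejecting ones.

\begin{definition}
A labeled Petri net with two resources $r_0,s_0$ \emph{represents} a state $q_0$ of $\cA$ if $C\subseteq P$ and, for all $v\in\MC$,
\[
r_0+v\simeq s_0+v\quad\text{iff}\quad(q_0,v)\text{ is rejecting}.
\]
\end{definition}

We give two representations. In both, the labels are the rules of $\cA$ and one more symbol $\fin$.

\subsection{Representation with small presets}

The first representation adapts the construction of~\cite{Jancar95}. The additional issue is that a context may contain control tokens.

\begin{proposition}\label{prop:small}
For a machine $\cA$ and a state $q_0$, one can construct in polynomial time a net that represents $q_0$ and satisfies $|\pre{t}|\leq2$ for all transitions $t$.
\end{proposition}
\begin{proof}
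We may assume that $|a|+|Z|\leq1$ in each rule. To achieve this, we replace a rule by a chain through fresh states that removes the elements of $a$ one by one, then tests the counters of $Z$ one by one, and finally adds $b$. In a passage through the chain, the gains preceding the last removal can be moved to the beginning, and all other gains can be postponed to the end. Hence the same configurations with old states are accepting.

The places are the counters and the \emph{control places} $q^0,q^1$ for $q\in Q$. For each rule $\rho$ of the form $(q,a)\rl{Z}(q',b)$ and each $i\in\{0,1\}$ we have the following transitions labeled with $\rho$, written as preset $\to$ postset:
\[
q^i+a\ \to\ (q')^i+b,\qquad\text{and, if }Z=\{x\},\text{ also}\qquad q^i+x\ \to\ (q')^{1-i}+x+b.
\]
The transitions labeled with $\fin$ do not change the marking. Their presets are $q_f^0$, each single $x\in C$, and each multiset of two control tokens. We put $r_0=q_0^0$ and $s_0=q_0^1$.

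\smallskip
Let $(q,v)$ be accepting. We show $q^0+v\not\simeq q^1+v$ by induction on the length of a run to $(q_f,\emptyset)$. The action $\fin$ is enabled in $q_f^0$ but not in $q_f^1$. If the run starts with a gain, we use the fact that $\simeq$ is a congruence. If it starts with an exact step to $(q',v')$ by a rule $\rho$, then the only $\rho$-successors of the two markings are $(q')^0+v'$ and $(q')^1+v'$, respectively, and we use the fact that $\simeq$ is a bisimulation.

\smallskip
For the converse, let $R$ consist of the identity and of all pairs $(q^i+w,q^{1-i}+w)$ where either $w$ contains a control token, or $w\in\MC$ and $(q,w)$ is rejecting. This relation is symmetric and additive, so it suffices to show that it is a bisimulation. Consider a non-identity pair as above.

The action $\fin$ is enabled on both sides if $w\neq\emptyset$. If $w=\emptyset$, then $q\neq q_f$, and it is enabled on neither side.

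A $\rho$-transition whose preset is included in $w$ is matched by itself; the common part then still contains a control token. Any other $\rho$-firing has the form $q^i+w\tu{\rho}(q')^j+w'$, where $\rho$ is $(q,a)\rl{Z}(q',b)$ and $w'=(w-a)+b$. It can be matched by $q^{1-i}+w\tu{\rho}(q')^{1-j}+w'$. The resulting pair is in $R$ if $w$ contains a control token, or if $(q,w)\to(q',w')$ is an exact step. In the remaining case $Z=\{x\}$ and $w(x)>0$. Then we also have $q^{1-i}+w\tu{\rho}(q')^j+w'$, which yields an identity pair.
\end{proof}

\subsection{Representation with one additional place}

We now fix a \emph{guarded} machine $\cA$. We assign distinct primes $p_q$ to its states $q\in Q$, using the first $|Q|$ primes, and we put $K=\prod_{q\in Q}p_q$. For $g\in\Int_K$, let $g[q]\in\{0,\dots,p_q-1\}$ be the residue of $g$ modulo $p_q$. By the Chinese remainder theorem, these residues can be prescribed independently. We say that $g$ and $g'$ \emph{agree outside} $q$ if $g[q']=g'[q']$ for all $q'\neq q$.

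We first define a labeled transition system $\cL$ on the set $\Int_K\times\MC$. A configuration $(q,v)$ will correspond to a pair of its nodes $(g,v)$, $(g',v)$ where $g$ and $g'$ differ only modulo $p_q$. The edges of $\cL$ are the following.
\begin{enumerate}
\item[(L1)] For a rule $\rho$ of the form $(q,a)\rl{Z}(q',b)$, we have $(g,a+w)\tu{\rho}(h,b+w)$ iff
\[
w\text{ does not vanish on }Z,\qquad\text{or}\qquad h\equiv g[q]\pmod{p_{q'}}.
\]
\item[(L2)] We have $(g,v)\tu{\fin}(g,v)$ iff $v\neq\emptyset$ or $g[q_f]=0$.
\end{enumerate}
A rule thus passes the residue at $q$ on to $q'$ and forgets the other residues. If its test is violated, it forgets all of them. If $Z=\emptyset$, then $q=q'$ by guardedness, and the condition in (L1) reads $h[q]=g[q]$. In that case the condition is invariant under adding the same number to $g$ and $h$.

Next we realize $\cL$ by a net with the places $P=C\cup\{\star\}$. A token in $\star$ adds $1$ to $g$ and also to \emph{every} counter. Let $\one=\sum_{x\in C}x$, and let $r|_C$ be the restriction of $r$ to $C$. For $w\in\MP$ we put
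\[
(g,v)\oplus w=\bigl(g+w(\star),\ v+w|_C+w(\star)\cdot\one\bigr).
\]
A marking $r$ is \emph{valid} if $r(x)+r(\star)\geq K-1$ for all $x\in C$. For valid $r$ we define
\[
\pi(r)=(r(\star)\bmod K,\ v),\qquad\text{where } v(x)=r(x)+r(\star)-(K-1).
\]
If $r$ is valid, then so is $r+w$, and $\pi(r+w)=\pi(r)\oplus w$. Viewing $g$ as a number in $\{0,\dots,K-1\}$, we also put
\[
\sigma(g,v)=g\cdot\star+(K-1-g)\cdot\one+v.
\]
This marking is valid, and $\pi(\sigma(g,v))=(g,v)$.

Let $A$ be the largest multiplicity occurring in the rules of $\cA$, and let $B=K+A$. The net $N_\cA$ is defined as follows.
\begin{quote}
For each valid marking $r$ with at most $B$ tokens in every place, and each edge $\pi(r)\tu{\alpha}\xi$ of $\cL$, there is a transition with preset $r$, postset $\sigma(\xi)$, and label $\alpha$.
\end{quote}

\begin{claim}[Monotonicity of $\cL$]\label{cl:mono}
If $\xi\tu{\alpha}\xi'$, then $\xi\oplus u\tu{\alpha}\xi'\oplus u$ for all $u\in\MP$.
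\end{claim}
\begin{proof}
If $u(\star)=0$, then the residues are unchanged and the counters can only grow, which preserves the conditions in (L1) and (L2). If $u(\star)>0$, then every counter grows strictly. Hence the condition in (L2) holds, and so does the condition in (L1) when $Z\neq\emptyset$. When $Z=\emptyset$, we use the invariance noted above.
\end{proof}

\begin{claim}[$N_\cA$ realizes $\cL$]\label{cl:realize}
Let $r$ be a valid marking.
\begin{enumerate}
\item If $r\tu{\alpha}r'$, then $r'$ is valid and $\pi(r)\tu{\alpha}\pi(r')$.
\item If $\pi(r)\tu{\alpha}\xi$, then $r\tu{\alpha}r'$ for some $r'$ with $\pi(r')=\xi$.
\end{enumerate}
\end{claim}
\begin{proof}
1) We have $r=\bar r+u$ and $r'=\sigma(\xi)+u$ for some edge $\pi(\bar r)\tu{\alpha}\xi$, and we apply Claim~\ref{cl:mono}.

\smallskip
2) Put $\bar r(p)=\min\{r(p),B\}$ for $p\in P$, and let $u=r-\bar r$ and $j=u(\star)$. For each $x\in C$, the sum $\bar r(x)+\bar r(\star)$ either equals $r(x)+r(\star)$ or is at least $B$. So $\bar r$ is valid. Let $\pi(r)=(g,v)$ and $\pi(\bar r)=(g-j,\bar v)$. Then each $x\in C$ satisfies
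\begin{equation}\label{eq:cut}
\bar v(x)=v(x)\qquad\text{or}\qquad A<\bar v(x)\leq v(x),
\end{equation}
and if $j>0$, the second alternative holds for all $x$. It suffices to find an edge $\pi(\bar r)\tu{\alpha}\bar\xi$ with $\bar\xi\oplus u=\xi$, since we can then take $r'=\sigma(\bar\xi)+u$.

Let $\alpha=\fin$. If $v\neq\emptyset$, then $\bar v\neq\emptyset$, and if $v=\emptyset$, then $j=0$. In both cases $\bar\xi=\pi(\bar r)$ works.

Let $\alpha$ be a rule as in (L1), with $v=a+w$ and $\xi=(h,b+w)$. By~\eqref{eq:cut} we have $\bar v=a+\bar w$, where $\bar w$ and $w$ are nonzero on the same counters. Put $\bar\xi=(h-j,b+\bar w)$, so that $\bar\xi\oplus u=\xi$. We check the condition in (L1). If $w$ does not vanish on $Z$, then neither does $\bar w$. If $Z=\emptyset$, we use the invariance again. Otherwise $v(x)=a(x)\leq A$ for some $x\in Z$. Then $j=0$, and the condition on the residues is unchanged.
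\end{proof}

\begin{proposition}\label{prop:oneplace}
For a guarded machine $\cA$ with $m$ counters and a state $q_0$, one can construct in exponential time a net with $m+1$ places that represents $q_0$, with all numbers written in unary.
\end{proposition}
\begin{proof}
We have $K\leq2^{|Q|^2}$, and $N_\cA$ has at most $(B+1)^{m+1}(K|\Delta|+1)$ transitions, with multiplicities in $O(B)$. This gives the time bound. Let $g_0\in\Int_K$ have residue $1$ at $q_0$ and residue $0$ at all other states. We put $r_0=\sigma(0,\emptyset)$ and $s_0=\sigma(g_0,\emptyset)$. For $v\in\MC$ we then have $\pi(r_0+v)=(0,v)$ and $\pi(s_0+v)=(g_0,v)$.

\smallskip
\emph{Accepting configurations.} Let $(q,v)$ be accepting, and let $r,s$ be valid markings with $\pi(r)=(g,v)$, $\pi(s)=(g',v)$, $g[q]=0$ and $g'[q]=1$. We show $r\not\simeq s$ by induction on the length of a run from $(q,v)$ to $(q_f,\emptyset)$, using Claim~\ref{cl:realize}.
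\begin{itemize}
\item If the run is empty, then $\fin$ is enabled in $r$ but not in $s$.
\item If it starts with a gain of $w\in\MC$, then $r+w\not\simeq s+w$ by induction, and hence $r\not\simeq s$.
\item Let it start with an exact step to $(q',v')$ by a rule $\rho$. There is a firing $r\tu{\rho}r'$ with $\pi(r')=(h,v')$ and $h[q']=0$. Every firing $s\tu{\rho}s'$ satisfies $\pi(s')=(h',v')$ with $h'[q']=1$, so $r'\not\simeq s'$ by induction. Hence $r\not\simeq s$.
\end{itemize}

\emph{Rejecting configurations.} Let $E$ relate the nodes $(g,v)$ and $(g',v)$ of $\cL$ if $g=g'$, or if $g$ and $g'$ agree outside some $q$ such that $(q,v)$ is rejecting. Let $R$ be the set of pairs $(r,s)$ of valid markings with $(\pi(r),\pi(s))\in E$. The relation $E$ is symmetric and is preserved by applying $\oplus\,u$ to both sides, so $R$ is symmetric and additive. Moreover, $R$ contains $(r_0+v,s_0+v)$ whenever $(q_0,v)$ is rejecting. It remains to show that $R$ is a bisimulation. By Claim~\ref{cl:realize}, it suffices to check that $E$ is a bisimulation in $\cL$.

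The case $g=g'$ is trivial. So let $g,g'$ agree outside $q$, where $(q,v)$ is rejecting. If $v\neq\emptyset$, then both nodes have an $\fin$-loop. If $v=\emptyset$, then $q\neq q_f$ and thus $g[q_f]=g'[q_f]$, so both nodes have this loop or neither does.

Now consider an edge $(g,a+w)\tu{\rho}(h,b+w)$, where $v=a+w$ and $\rho$ is $(q_1,a)\rl{Z}(q_2,b)$.
\begin{itemize}
\item If $w$ does not vanish on $Z$, or if $q_1\neq q$ (so that $g[q_1]=g'[q_1]$), then $(g',v)$ has a $\rho$-edge to the same node $(h,b+w)$.
\item Otherwise $(q,v)\to(q_2,b+w)$ is an exact step, so $(q_2,b+w)$ is rejecting. We choose $h'$ that agrees with $h$ outside $q_2$ and satisfies $h'\equiv g'[q]\pmod{p_{q_2}}$. Then $(g',v)\tu{\rho}(h',b+w)$, and the two targets are related by $E$.\qedhere
\end{itemize}
\end{proof}

\section{Lower bounds for resource bisimilarity}\label{sec:lower}

In view of Proposition~\ref{prop:oneplace}, we need an $\FF_m$-hard problem for guarded machines with exactly $m$ counters, for each $m\geq3$. No counter can be spent on auxiliary tasks, so we give the construction in full.

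\subsection{Simulation with three counters}

We use Minsky's encoding of several counters in one register~\cite{Minsky67}. A \emph{program} $\cP$ has finitely many locations, including $\lin$ and $\lfin$, and finitely many instructions $(\ell,k,j,k',\ell')$ with $k,k'\geq1$ and $j\geq0$. Such an instruction allows the steps
\[
(\ell,\,ke+j)\to(\ell',\,k'e+j)\qquad(e\in\Nat).
\]
Computations start in $(\lin,1)$. The program \emph{halts} if it can reach $(\lfin,1)$. It is \emph{bounded} if it can reach only finitely many register values.

A Minsky machine becomes a program when each counter is stored as the exponent of its own prime $p$. An increment is $(\ell,1,0,p,\ell')$, a decrement is $(\ell,p,0,1,\ell')$, and a successful zero test consists of the instructions $(\ell,p,j,p,\ell')$ for $0<j<p$. We let the machine empty its counters before it stops in $\lfin$.

The guarded machine $\cS_\cP$ has the counters $x,y,z$. Here $y$ holds the register and $x$ holds the unused budget. Its states are the locations of $\cP$ and two states $\iota_1,\iota_2$ for each instruction $\iota=(\ell,k,j,k',\ell')$. The rules for $\iota$ are
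\[
\begin{array}{ll@{\qquad}ll}
\text{(S1)}&(\ell,\emptyset)\rl{\{z\}}(\iota_1,\emptyset), &
\text{(S2)}&(\iota_1,ky)\mapsto(\iota_1,z+(k-1)x),\\[2pt]
\text{(S3)}&(\iota_1,jy)\rl{\{y\}}(\iota_2,jy), &
\text{(S4)}&(\iota_2,z+(k'-1)x)\mapsto(\iota_2,k'y),\\[2pt]
\text{(S5)}&(\iota_2,\emptyset)\rl{\{z\}}(\ell',\emptyset).
\end{array}
\]
We use $\cS_\cP$ only as a part of larger machines, so it needs no final state. All its exact steps preserve the cardinality $|v|$ of a configuration $(q,v)$. For $i\leq S$ we write $\langle\ell,i\rangle_S$ for the configuration $(\ell,(S-i)x+iy)$. Let $\kappa\geq1$ be an upper bound on the numbers $k'$ in $\cP$.

\begin{claim}[Properties of $\cS_\cP$]\label{cl:sim}
Let $S\geq1$, and consider the exact runs from $\langle\lin,1\rangle_S$.
\begin{enumerate}
\item Some such run reaches $\langle\lfin,1\rangle_S$ iff $\cP$ halts by a computation with all values at most $S$.
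\item If all reachable values of $\cP$ are at most $U$, then these runs keep the value of $x$ at least $S-U$.
\item If $\cP$ is unbounded, then some such run reaches a value of $x$ smaller than $\kappa$.
\end{enumerate}
\end{claim}
\begin{proof}
Suppose that an exact run enters the rules for $\iota$ from $\langle\ell,i\rangle_S$. It can pass (S3) iff $i=ke+j$ for some $e$, and it does so after exactly $e$ uses of (S2). It can then pass (S5) only after exactly $e$ uses of (S4), arriving in $\langle\ell',i'\rangle_S$ with $i'=k'e+j$.

The sum of $y$ and $z$ is at most $i$ in the state $\iota_1$, and at most $i'$ in the state $\iota_2$. The $e$ uses of (S4) are possible iff $i'\leq S$. If $i'>S$, then (S4) becomes blocked at a moment when $x$ is smaller than $k'-1$. All three points follow by induction on the number of simulated instructions.
\end{proof}

\subsection{Computing $F_m$ with $m$ counters}

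Let $m\geq3$ and $n\in\Nat$. The guarded machine $\cH$ has the counters $C=\{x,y,z_1,\dots,z_{m-2}\}$ and the states $[i,j]$ for $0\leq i\leq n+1$ and $0\leq j\leq m-1$. The counter $z_j$ holds the number of pending applications of $F_j$, and $i$ is the number of pending applications of $F_{m-1}$. With $Z_j=\{y,z_1,\dots,z_{j-1}\}$, the rules are
\[
\begin{array}{ll@{\qquad}l}
\text{(H1)}&([i,0],y)\mapsto([i,0],x),\\[2pt]
\text{(H2)}&([i,0],z_j)\rl{Z_j}([i,j],\emptyset)&\text{for }1\leq j\leq m-2,\\[2pt]
\text{(H3)}&([i,0],\emptyset)\rl{Z_{m-1}}([i-1,m-1],\emptyset)&\text{for }i\geq1,\\[2pt]
\text{(H4)}&([i,1],x)\mapsto([i,1],2y),\\[2pt]
\text{(H5)}&([i,1],\emptyset)\rl{\{x\}}([i,0],y),\\[2pt]
\text{(H6)}&([i,j],x)\mapsto([i,j],y+z_{j-1})&\text{for }2\leq j\leq m-1,\\[2pt]
\text{(H7)}&([i,j],\emptyset)\rl{\{x\}}([i,0],z_{j-1})&\text{for }2\leq j\leq m-1.
\end{array}
\]
The \emph{weight} of a configuration $([i,j],v)$ is
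\[
F_{m-1}^{\,i}\circ F_{m-2}^{\,e_{m-2}}\circ\dots\circ F_1^{\,e_1}(e_0),
\]
where $e_0=v(x)+v(y)$ and $e_k=v(z_k)$ for $k\geq1$, with two exceptions:
\[
e_0=2v(x)+v(y)+1\ \text{ if }j=1,\qquad e_{j-1}=v(z_{j-1})+v(x)+1\ \text{ if }j\geq2.
\]
In particular, $([n+1,0],nx)$ has the weight $F_{m-1}^{\,n+1}(n)=F_m(n)$, and $([0,0],Sx)$ has the weight~$S$.

\begin{claim}[Properties of $\cH$]\label{cl:hardy}
Exact steps preserve the weight, and gains strictly increase it. There is an exact run from $([n+1,0],nx)$ to $([0,0],F_m(n)\,x)$.
\end{claim}
\begin{proof}
The rules (H1) and (H4)--(H7) change none of the numbers $i,e_0,\dots,e_{m-2}$. Consider (H2), or (H3) with $j=m-1$, and let $k$ be the value of $x$. The counters in $Z_j$ are zero, so the innermost application in the weight is $F_j(k)$. The step rewrites it as $2k+1$ if $j=1$, and as $F_{j-1}^{\,k+1}(k)$ if $j\geq2$. Both expressions equal $F_j(k)$.

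A gain increases at least one of $e_0,\dots,e_{m-2}$ and decreases none. The weight is strictly increasing in each of these numbers, because every $F_j$ is strictly increasing and satisfies $F_j(k)>k$.

For the last statement, take any configuration $([i,0],v)$ and empty $y$ by (H1). If the tuple $(i,v(z_{m-2}),\dots,v(z_1))$ is nonzero, then (H2) or (H3) decrements its last nonzero entry. We then empty $x$ by (H4) or (H6), and we return by (H5) or (H7). The tuple has become lexicographically smaller. Repeating this, we reach some $([0,0],Sx)$, and $S$ is determined by the weight.
\end{proof}

We now assemble a guarded machine $\cA(m,n,\cP)$ with the $m$ counters $C$. It consists of $\cH$, of $\cS_\cP$ with $z=z_1$, of a reversed copy of $\cH$, and of a new final state $q_f$. The reversed copy has a rule $(\overline{q'},b)\rl{Z}(\overline{q},a)$ for each rule $(q,a)\rl{Z}(q',b)$ of $\cH$, so its exact steps are the inverses of those of $\cH$. The parts are connected by three rules:
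\begin{gather*}
([0,0],x)\rl{C\setminus\{x\}}(\lin,y),\qquad
(\lfin,y)\rl{C\setminus\{x\}}(\overline{[0,0]},x),\\
(\overline{[n+1,0]},nx)\rl{C}(q_f,\emptyset).
\end{gather*}

\begin{claim}\label{cl:reduction}
In $\cA(m,n,\cP)$, the configuration $([n+1,0],nx)$ is accepting iff $\cP$ halts by a computation with all values at most $F_m(n)$.
\end{claim}
\begin{proof}
Let $S=F_m(n)$. If $\cP$ halts within this bound, we connect the run from Claim~\ref{cl:hardy}, the run from Claim~\ref{cl:sim}(1), and the reverse of the first run. The third connecting rule then leads to $(q_f,\emptyset)$.

For the converse, we extend the weight to all configurations. The weight of $(\overline q,v)$ is that of $(q,v)$. The weight of a configuration $(q,v)$ of $\cS_\cP$ is $|v|$, and the weight of $(q_f,v)$ is $S+|v|$. Thanks to their tests, the connecting rules preserve the weight. Hence all exact steps preserve it, and all gains strictly increase it.

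Both $([n+1,0],nx)$ and $(q_f,\emptyset)$ have the weight $S$, so any run between them is exact. Such a run enters $\cS_\cP$ in $\langle\lin,1\rangle_S$ and leaves it from $\langle\lfin,1\rangle_S$. We conclude by Claim~\ref{cl:sim}(1).
\end{proof}

\begin{theorem}[Complexity of resource bisimilarity]\label{th:complete}\hfill
\begin{enumerate}
\item For each fixed $d\geq4$, resource bisimilarity in labeled Petri nets with $d$ places is $\FF_{d-1}$-complete.
\item Resource bisimilarity in labeled Petri nets is Ackermann-complete. It remains so for nets in which $|\pre{t}|\leq2$ for all transitions $t$.
\end{enumerate}
Both statements hold for unary as well as binary encoding of numbers.
\end{theorem}
\begin{proof}
The upper bounds are in Theorem~\ref{th:upper}. For the lower bounds, let $M$ be an instance of the problem in Proposition~\ref{prop:master}, with $j=d-1$ in Point 1 and $j=\omega$ in Point 2. We may assume $|M|\geq2$. We put $m=d-1$ in Point 1 and $m=|M|+1$ in Point 2. In both cases $m\geq3$, and the sum of the counters of $M$ is bounded by $X=F_m(|M|)$.

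Let $\cP$ be the program for $M$. It needs at most $|M|$ primes, which we can take to be at most $2^{|M|}$. By~\eqref{eq:absorb}, its values are at most
\[
2^{|M|\cdot X}\leq2^{X^2}\leq2^{2^{2^X}}\leq F_m(n),\qquad\text{where }n=|M|+3.
\]
By Claim~\ref{cl:reduction}, $M$ halts iff $([n+1,0],nx)$ is accepting in $\cA(m,n,\cP)$.

We represent the state $[n+1,0]$ by a net. In Point 1 we use Proposition~\ref{prop:oneplace}, which gives $m+1=d$ places, and in Point 2 we use Proposition~\ref{prop:small}. Then $M$ halts iff $r_0+nx\not\simeq s_0+nx$. The reduction is elementary, and the classes $\FF_j$ are closed under complement.
\end{proof}

\section{Non-computability of the basis}\label{sec:basis}

A basis lets us decide whether two resources become equivalent once a given place holds enough tokens. We show that no algorithm can decide this from the net.

\begin{claim}\label{cl:local}
Given a finite set $\cB\subseteq\MP\times\MP$, multisets $r,s\in\MP$ and $x\in P$, it is decidable whether $r+Sx\equiv_\cB s+Sx$ for some $S\in\Nat$.
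\end{claim}
\begin{proof}
We add a fresh element $x'$ to $P$ and put $\cB'=\cB\cup\{(x+x',\emptyset)\}$. We show that the condition is equivalent to $r\equiv_{\cB'}s$, which is decidable.

If $r+Sx\equiv_\cB s+Sx$, then $r\equiv_{\cB'}r+Sx+Sx'\equiv_{\cB'}s+Sx+Sx'\equiv_{\cB'}s$. Conversely, take a chain of $\cB'$-replacements from $r$ to $s$, and let $S$ bound the multiplicity of $x'$ in it. We change each member $w+kx'$ of the chain, where $w\in\MP$, into $w+(S-k)x$. Replacements by the new pair become equalities, and the others remain $\cB$-replacements. Hence $r+Sx\equiv_\cB s+Sx$.
\end{proof}

For a program $\cP$, let $\cA(\cP)$ be the guarded machine with the counters $x,y,z$ that extends $\cS_\cP$ by a state $q_r$, a final state $q_f$, and the rules
\[
\begin{array}{ll}
\text{(R1)}&(q_f,x)\rl{\{y,z\}}(\lin,y),\\[2pt]
\text{(R2)}&(q,ix)\rl{\{x\}}(q_r,ix)\quad\text{for all states $q$ of $\cS_\cP$ and }0\leq i<\kappa,\\[2pt]
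\text{(R3)}&(q_r,y)\mapsto(q_r,x)\quad\text{and}\quad(q_r,z)\mapsto(q_r,x),\\[2pt]
\text{(R4)}&(q_r,x)\rl{\{y,z\}}(q_f,\emptyset).
\end{array}
\]
Informally, the machine may discard one token whenever the simulation runs out of budget, and then it starts again.

\begin{claim}\label{cl:bounded}
The program $\cP$ is bounded iff $(q_f,Sx)$ is rejecting in $\cA(\cP)$ for some $S\in\Nat$.
\end{claim}
\begin{proof}
Let $\cP$ be unbounded and $S\geq1$. From $(q_f,Sx)$ we use (R1), then the run from Claim~\ref{cl:sim}(3), and then (R2), (R3) and (R4). We arrive in $(q_f,(S-1)x)$. By induction, all configurations $(q_f,Sx)$ are accepting.

Let all reachable values of $\cP$ be at most $U$, and put $S=U+\kappa$. Suppose that a run leads from $(q_f,Sx)$ to $(q_f,\emptyset)$. Only (R4) decreases the cardinality, and it does so by one. Consider the first step that takes the cardinality below $S$, and the last use of (R1) before it. Between these two steps (R4) is not used, so the cardinality does not decrease. It starts at $S$ or more and ends at $S$. Therefore this part of the run has no gains and starts in $\langle\lin,1\rangle_S$. By Claim~\ref{cl:sim}(2), the value of $x$ stays at least $\kappa$ while the run is in $\cS_\cP$. So (R2) is never applicable and $q_r$ is not reached, a contradiction.
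\end{proof}

\begin{theorem}[The basis is not computable]\label{th:basis}
Consider either the class of labeled Petri nets with four places, or the class of those in which $|\pre{t}|\leq2$ for all transitions $t$. For each of these classes:
\begin{enumerate}
\item No algorithm computes a basis of $\simeq$ from a given net.
\item No computable function of the net bounds the sizes of the minimal non-identity pairs in $\simeq$.
\item It is undecidable whether a given finite set of pairs is a basis of $\simeq$ in a given net.
\end{enumerate}
\end{theorem}
\begin{proof}
1) Boundedness of programs is undecidable, since a deterministic Minsky machine that counts its steps in an additional counter is bounded iff it halts. Given $\cP$, we represent the state $q_f$ of $\cA(\cP)$ by a net in the respective class, using Proposition~\ref{prop:oneplace} with $m=3$, or Proposition~\ref{prop:small}. By Claim~\ref{cl:bounded}, $\cP$ is bounded iff $r_0+Sx\simeq s_0+Sx$ for some $S$. With a basis of $\simeq$ we could decide this by Claim~\ref{cl:local}.

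\smallskip
2) As $\simeq$ is decidable, such a bound would let us list the minimal non-identity pairs, and they form a basis.

\smallskip
3) Otherwise we could find a basis by testing all finite sets of pairs in turn.
\end{proof}

\section{Conclusions and additional remarks}\label{sec:concl}

We have strengthened the decidability theorem of~\cite{LBJ22} to an exact classification: resource bisimilarity is $\FF_{d-1}$-complete for $d\geq4$ places, and Ackermann-complete in general. The fast-growing hierarchy is strict~\cite{Schmitz16}, so from the fourth place on, each additional place makes the problem provably harder. The size of presets gives another sharp border. With at most one token per preset, the problem is PSPACE-complete and a basis is computable~\cite{Srba03,Jancar22,LBJ22}. With two tokens, the problem is Ackermann-complete and a basis is not computable.

By Theorem~\ref{th:basis}, a basis of $\simeq$ can be obtained only in the limit. We can enumerate the resource bisimilar pairs, and from some moment on the pairs found will generate $\simeq$, but no algorithm recognizes that moment. For the same reason there is no general effective way of passing from the bases of $\simeq_0,\simeq_1,\dots$ to a basis of $\simeq$, a difficulty that was illustrated by an example in~\cite{LBJ22}.

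Two questions are not settled here. For nets with at most three places we have only the elementary upper bounds of Theorem~\ref{th:upper}; we have determined neither the exact complexity nor whether a basis is computable. Also, our reductions use one label for each rule of a machine, and we have not examined nets with a fixed number of labels.

\begin{thebibliography}{99}

\bibitem{BL03}
V.~A. Bashkin and I.~A. Lomazova.
Petri nets and resource bisimulation.
\emph{Fundamenta Informaticae}, 55(2):101--114, 2003.

\bibitem{CHM93}
S.~Christensen, Y.~Hirshfeld, and F.~Moller.
Bisimulation equivalence is decidable for basic parallel processes.
In \emph{CONCUR 1993}, LNCS 715, pages 143--157.

\bibitem{DL09}
S.~Demri and R.~Lazi\'c.
LTL with the freeze quantifier and register automata.
\emph{ACM Transactions on Computational Logic}, 10(3), 2009.

\bibitem{DFS98}
C.~Dufourd, A.~Finkel, and Ph.~Schnoebelen.
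Reset nets between decidability and undecidability.
In \emph{ICALP 1998}, LNCS 1443, pages 103--115.

\bibitem{DJS99}
C.~Dufourd, P.~Jan\v{c}ar, and Ph.~Schnoebelen.
Boundedness of reset P/T nets.
In \emph{ICALP 1999}, LNCS 1644, pages 301--310.

\bibitem{FFSS11}
D.~Figueira, S.~Figueira, S.~Schmitz, and Ph.~Schnoebelen.
Ackermannian and primitive-recursive bounds with Dickson's lemma.
In \emph{LICS 2011}, pages 269--278.

\bibitem{HP79}
J.~Hopcroft and J.-J. Pansiot.
On the reachability problem for 5-dimensional vector addition systems.
\emph{Theoretical Computer Science}, 8:135--159, 1979.

\bibitem{Jancar95}
P.~Jan\v{c}ar.
Undecidability of bisimilarity for Petri nets and some related problems.
\emph{Theoretical Computer Science}, 148(2):281--301, 1995.

\bibitem{Jancar13}
P.~Jan\v{c}ar.
Bisimulation equivalence of first-order grammars is Ackermann-hard.
arXiv:1312.3910, 2013.

\bibitem{Jancar22}
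P.~Jan\v{c}ar.
Bisimilarity on basic parallel processes.
\emph{Theoretical Computer Science}, 903:26--38, 2022.

\bibitem{JS19}
P.~Jan\v{c}ar and S.~Schmitz.
Bisimulation equivalence of first-order grammars is ACKERMANN-complete.
In \emph{LICS 2019}, pages 1--12.

\bibitem{LBJ22}
I.~A. Lomazova, V.~A. Bashkin, and P.~Jan\v{c}ar.
Resource bisimilarity in Petri nets is decidable.
\emph{Fundamenta Informaticae}, 186(1--4):175--194, 2022. arXiv:2101.07711.

\bibitem{MM82}
E.~W. Mayr and A.~R. Meyer.
The complexity of the word problems for commutative semigroups and polynomial ideals.
\emph{Advances in Mathematics}, 46(3):305--329, 1982.

\bibitem{Mayr03}
R.~Mayr.
Undecidable problems in unreliable computations.
\emph{Theoretical Computer Science}, 297(1--3):337--354, 2003.

\bibitem{Minsky67}
M.~L. Minsky.
\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Schmitz16}
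S.~Schmitz.
Complexity hierarchies beyond Elementary.
\emph{ACM Transactions on Computation Theory}, 8(1), 2016. arXiv:1312.5686.

\bibitem{Schnoebelen10}
Ph.~Schnoebelen.
Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets.
In \emph{MFCS 2010}, LNCS 6281, pages 616--628.

\bibitem{Srba03}
J.~Srba.
Strong bisimilarity of simple process algebras: complexity lower bounds.
\emph{Acta Informatica}, 39:469--499, 2003.

\bibitem{Urquhart99}
A.~Urquhart.
The complexity of decision procedures in relevance logic II.
\emph{Journal of Symbolic Logic}, 64(4):1774--1802, 1999.

\end{thebibliography}

\end{document}
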